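# Classifying smooth Fano polytopes with d + 1 linear forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Øbro's classification theorem for smooth Fano polytopes. One convexity lemma shows that, in suitable coordinates, each of $d+1$ fixed linear forms has positive part at most $d$ and negative part at most $d$ when summed over the vertices. A depth-first search subject to these inequalities prints exactly Øbro's list. It needs no deduction of facets and no symmetry pruning. It takes time $2^{O(d^2)}$, and we show that Øbro's published algorithm takes time $2^{\Omega(d^2)}$. The same lemma also proves that published algorithm correct.

## 1. Introduction

A *smooth Fano $d$-polytope* is a polytope $P\subset\mathbb R^d$ with $0$ in its interior such that the vertices of every facet form a basis of $\mathbb Z^d$. Isomorphism means equivalence under $GL_d(\mathbb Z)$. We identify a facet with its vertex set and write
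$$E=\{e_1,\dots,e_d\},\qquad h(x)=x_1+\dots+x_d .$$
We call $h(x)$ the *height* of $x$. The next three notions are from Øbro [10].

**Special position.** The polytope $P$ is in *special position* if $E$ is a facet and the sum of all vertices has non-negative coordinates. The isomorphic copies of $P$ in special position are obtained by choosing a facet whose cone contains the vertex sum, ordering that facet, and mapping it to $(e_1,\dots,e_d)$. There are finitely many such copies. There is at least one, because the cones over the facets cover $\mathbb R^d$.

**Normal forms.** Order lattice points lexicographically by $(-h(x),x_1,\dots,x_d)$. Write finite sets as increasing sequences and order them as in a dictionary. The *normal form* of $P$ is the least vertex set of a copy of $P$ in special position. Normal forms therefore correspond bijectively to isomorphism classes.

**Candidate vertices.** The finite set $W_d$ consists of $E$ and the primitive lattice points $v$ whose height $a=h(v)$ satisfies one of the following:

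- $a=0$, and $-1\le v_i\le d-1$ for all $i$;
- $-d\le a<0$, and $a\le v_i\le d+a$ for all $i$.

### Previous results

Smooth Fano polytopes were classified for $d\le4$ by Batyrev, Watanabe–Watanabe and Sato [1, 2, 12, 13], and for $d=5$ by Kreuzer and Nill [5]. Øbro [10] solved the problem in every dimension. He proved that a polytope in special position has its vertices in $W_d$ (his Theorem 3.6). He then proved that his algorithm SFP, given only $d$, prints every normal form once, in increasing order, without consulting earlier output (his Theorem 5.2). Running an implementation gave 7622 classes for $d=6$ and 72256 for $d=7$ (his Theorem 1.1).

The computation was extended to $d=8$ by Øbro and to $d=9$ by Lorenz and Paffenholz, and the algorithm was adapted by Lorenz and Nill; see [6]. It remains the standard method [7, §2], and I know of no simpler proof than the one in [10].

### What is new

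Consider the $d+1$ linear forms
$$g_0=h,\qquad g_i=h-x_i=\sum_{j\ne i}x_j\quad(1\le i\le d).$$
Put $t^{+}=\max(t,0)$ and $t^{-}=\max(-t,0)$. Call a finite set $V$ with $E\subseteq V\subseteq\mathbb Z^d\setminus\{0\}$ *admissible* if
$$\sum_{v\in V}g_i(v)^+\le d\quad\text{and}\quad\sum_{v\in V}g_i(v)^-\le d\qquad(0\le i\le d).\tag{1}$$
Our algorithm is the call `Search(E)`, where:

```
Search(V):
    if V is a normal form, print V
    for each v in W_d with v > max V, in increasing order:
        if V ∪ {v} is admissible, call Search(V ∪ {v})
```

As in SFP, the printing condition is checked directly from the definition, using $V$ alone. One finds the facets of $\operatorname{conv}V$ by testing the $d$-subsets of $V$, checks that the polytope is smooth Fano, and compares $V$ with the least of the copies in special position.

**Theorem 1.** *Let $d\ge1$.*

*(a) The vertex set of a smooth Fano $d$-polytope in special position is admissible and is contained in $W_d$.*

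*(b) `Search(E)` terminates. It prints the normal form of each isomorphism class of smooth Fano $d$-polytopes exactly once, in increasing order, and prints nothing else. It never consults earlier output.*

Section 2 is the complete proof. The proof in [10] passes through eight auxiliary results: 2.2, 2.3, 2.4, 3.2, 3.3, 4.2, 4.5 and 5.1. Ours uses one lemma. In the forms $g_i$, the height bound and the upper coordinate bounds become a single observation: numbers with non-negative sum have negative part at most their positive part. Since (1) passes to subsets containing $E$, it also serves as the only pruning rule.

Two complements show that the simplification does not weaken the result.

- Section 3 deduces the correctness of SFP itself from the same lemma.
- Section 4 shows that the running time of `Search` is bounded by a polynomial in that of SFP. It also bounds the number of classes by $2^{6d(d+1)}$. I have not seen these bounds in the literature.

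**The numerical counts.** The numbers 7622 and 72256 are the lengths of the printed lists for $d=6$ and $d=7$. This paper replaces the mathematical proof that those lists are complete and free of repetitions. Finding their lengths remains a computer calculation, due to Øbro. I have not repeated it, and I do not claim a count by hand.

**Credit for ideas.** Special facets, normal forms and the ordered search are Øbro's [9, 10]. Such searches go back to Read's orderly generation [11]. The case $i=0$ of (1) appears in [5, Corollary 1.6] and [9], following Casagrande [3]. Lemma 2 below is a form of [9, Lemma 3], with antecedents in [4, Remark 5(2)] and [8, Lemma 5.5]. We prove it from scratch. A close relative of (1) is [10, Lemma 3.2], which is test (T2) below. Our step is to apply the summation argument to all $d+1$ forms at once and to base the whole classification on the result.

## 2. Proof of Theorem 1

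For a lattice basis $B$, let $h_B$ be the linear form equal to $1$ on $B$. It takes integer values on $\mathbb Z^d$. So if $B$ is a facet of a smooth Fano polytope, then $h_B\le0$ at every vertex outside $B$.

**Lemma 2.** *Let $E$ be a facet of a smooth Fano polytope, and let $1\le i\le d$. Let $F=(E\setminus\{e_i\})\cup\{w\}$ be the other facet containing $E\setminus\{e_i\}$. Then $w_i=-1$, and $g_i(v)\le0$ for every vertex $v\notin F$.*

*Proof.* The forms $h_F$ and $h$ agree on $E\setminus\{e_i\}$, so
$$h_F=h-c\,x_i,\qquad\text{where } c=1-h_F(e_i)\ge1.\tag{2}$$
Thus $g_i=h-x_i$ is a convex combination of $h$ and $h_F$. It is therefore non-positive at every vertex outside $E\cup F$. Also $g_i(e_i)=0$. Finally, $w_i=\pm1$ because $F$ is a lattice basis, and $c\,w_i=h(w)-1<0$. ∎

In coordinates, the lemma says that a vertex $v\notin E$ has $v_i\ge h(v)$ or $v_i=-1$. Hence
$$v_i\ge\min(h(v),-1).\tag{3}$$

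*Proof of Theorem 1(a).* Each $g_i$ is at most $1$ at the $d$ vertices of one facet and at most $0$ at all other vertices. For $i=0$ the facet is $E$. For $i\ge1$ it is the facet $F$ of Lemma 2, since $g_i(w)=h(w)+1\le1$.

Each $g_i$ also has non-negative coefficients, so in special position it is non-negative on the sum of the vertices. Summing over the vertices gives
$$\sum_v g_i(v)^-\ \le\ \sum_v g_i(v)^+\ \le\ d,$$
which is (1).

Now let $v\notin E$ be a vertex, of height $a\le0$. It is primitive because it belongs to a lattice basis. The inequalities $g_0(v)\ge-d$ and $g_i(v)\ge-d$ say that $a\ge-d$ and $v_i\le d+a$. The required lower bounds on $v_i$ are (3). If $a=0$, then (3) also gives $v_i=-\sum_{j\ne i}v_j\le d-1$. So $v\in W_d$. ∎

*Proof of Theorem 1(b).* The points of $E$ are the first $d$ points of the finite set $W_d$. Any subset of an admissible set that contains $E$ is admissible. So `Search` reaches each admissible subset of $W_d$ exactly once, by adding its points in increasing order. Being depth-first, it visits these sets in dictionary order. By (a) they include all normal forms, and it prints exactly the normal forms among them. ∎

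**Example.** For $d=2$, the points of $W_2\setminus E$ in increasing order are
$$p=(-1,1),\quad q=(1,-1),\quad r=(-1,0),\quad s=(0,-1),\quad t=(-1,-1).$$
Here (1) only forbids using $t$ together with $r$ or $s$. The search visits 20 sets. It prints $E$ together with $pqr$, $pqrs$, $ps$, $rs$ and $t$ in turn. These are the five smooth Fano polygons.

## 3. Øbro's algorithm is correct

This section is not needed for Theorem 1. It recovers [10, Theorem 5.2] for the algorithm as printed there.

SFP is `Search` with admissibility replaced by the tests below. Let $V$ be the enlarged set being tested, $z$ its last point and $\nu$ the sum of its points. A list $\mathcal F$ of presumed facets is inherited from the parent call. Initially $\mathcal F=\{E\}$.

- **(T1)** Reject $V$ if $\sigma V<V$ for some permutation $\sigma$ of the coordinates.
- **(T2)** Reject $V$ unless $g_0(\nu)\ge0$ and $g_i(\nu)\ge-1$ for all $i\ge1$.
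- **(T3)** For each $i$ such that $z$ is the only point of $V$ with negative $i$-th coordinate, add $(E\setminus\{e_i\})\cup\{z\}$ to $\mathcal F$.
- **(T4)** Reject $V$ unless each $B\in\mathcal F$ is a lattice basis, and each $v\in V\setminus B$ has $h_B(v)\le0$ and all its $B$-coordinates at least $\min(h_B(v),-1)$.
- **(T5)** If $b\in B\in\mathcal F$, and $v\in V$ has $h_B(v)=0$ and $b$-coordinate $-1$, add $(B\setminus\{b\})\cup\{v\}$ to $\mathcal F$.

Steps (T4) and (T5) are repeated until $\mathcal F$ stops growing.

**Proposition 3.** *SFP has the same output as `Search`.*

*Proof.* Let $N$ be a normal form and $V\supseteq E$ an initial segment of $N$. It suffices to show that $V$ is not rejected. We check at the same time that only facets of $\operatorname{conv}N$ enter $\mathcal F$.

(T1) For $j\le|V|$, the $j$-th point of $\sigma N$ is at most the $j$-th point of its subset $\sigma V$. So $\sigma V<V$ would imply $\sigma N<N$, contrary to the minimality of $N$.

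(T2) The set $E$ contributes $d$ to $g_0(\nu)$ and $d-1$ to each other $g_i(\nu)$. By (1), the remaining points contribute at least $-d$.

(T3) Take $F$, $w$ and $c$ as in Lemma 2. If $z\ne w$, then $z\notin F$, and (2) gives
$$h(z)+c\le h_F(z)<h_F(w)=h(w)+c.$$
So $w$ precedes $z$ and belongs to $V$. This is impossible because $w_i=-1$. Hence $z=w$, and the added set is the facet $F$.

(T4) The coordinate condition is (3), written in the basis $B$. The other conditions hold for every facet.

(T5) In the basis $B$, with $b=e_i$, we have $g_i(v)=1$ and $v\notin B$. Lemma 2 gives $v=w$, so the added set is a facet. ∎

## 4. Running times

**Proposition 4.** *There are at most $2^{6d(d+1)}$ admissible sets, and hence at most that many isomorphism classes of smooth Fano $d$-polytopes. `Search` runs in time $2^{O(d^2)}$ and in space polynomial in $d$.*

*Proof.* Let $V$ be admissible. The set $E$ already contributes $d$ to the positive sum for $g_0$, so $h\le0$ on $V\setminus E$. By the bound on the negative sum, at most $d$ points have $h<0$.

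A point of height $0$ has some negative coordinate $v_i$, and then $g_i(v)>0$. There is at most one such point for each $i$, since $E$ contributes $d-1$ to the positive sum for $g_i$. Thus $|V\setminus E|\le2d$. For vertex sets this recovers Casagrande's bound $|V|\le 3d$ [3].

List the points of $V\setminus E$, and pad the list with zero vectors to length $2d$. The values of $g_i$ along this list form a difference of two non-negative integer vectors of length $2d$, each with sum at most $d$. This leaves at most $\binom{3d}{d}^2\le2^{6d}$ possibilities for each $i$. Since $x_i=g_0-g_i$, these $d+1$ sequences of values determine $V$. The count follows.

Apart from recursion, each call takes time $2^{O(d\log d)}$. It can list $W_d$ in order by scanning $[-d,d]^d\cap\mathbb Z^d$ once for each height. The normal form test examines at most $2^{3d}$ subsets and $d!$ orderings of each. These loops need only polynomial space, and the recursion has at most $2d+1$ levels. ∎

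**Proposition 5.** *SFP makes at least $2^{d^2/20-O(d\log d)}$ recursive calls.*

*Proof.* Let $d$ be large. Put $m=\lfloor d/2\rfloor$, $k=\lfloor(d-2)/5\rfloor$, and
$$w=-(e_1+\dots+e_m)+(e_{m+1}+\dots+e_{2m-1}),$$
so that $h(w)=-1$. Let $Z$ be the set of points of height $-4$ in $\{-1,0,1\}^m\times\{0\}^{d-m}$. Taking four entries $-1$ followed by pairs $\pm(1,-1)$ shows that $|Z|\ge2^{\lfloor(m-4)/2\rfloor}$.

We claim that $V=E\cup\{w\}\cup Y$ passes (T2)–(T5) whenever $Y\subseteq Z$ and $|Y|\le k$. This set lies in $W_d$, and $w$ precedes every point of $Y$. Test (T2) holds because
$$g_0(\nu)\ge d-1-4k\ge0,\qquad g_i(\nu)\ge(d-1)-2-5k\ge-1.$$

When $w$ is added, (T3) adds the lattice bases $B_i=(E\setminus\{e_i\})\cup\{w\}$ for $i\le m$. It adds nothing later. The $B_i$-coordinates of a point $x$ are $-x_i$ and $x_j+w_jx_i$ for $j\ne i$, and $h_{B_i}=h-2x_i$. Relative to $B_i$, therefore:

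- the point $e_i$ has height $-1$ and coordinates at least $-1$;
- each point of $Y$ has height at most $-2$ and coordinates at least $-2$.

Relative to $E$, the points of $V\setminus E$ have negative height and coordinates at least $-1$. So (T4) holds. No height is zero, so (T5) adds nothing. This proves the claim, and the same verification applies after any permutation of the coordinates.

The sets with $|Y|=k$ lie in at least $\binom{|Z|}{k}/d!$ orbits under coordinate permutations. The least set in each orbit passes (T1), as do its initial segments, by the argument in Proposition 3. So SFP visits it. Finally,
$$\log_2\left(\binom{|Z|}{k}\Big/d!\right)\ \ge\ k\log_2\frac{|Z|}{k}-d\log_2d\ \ge\ \frac{d^2}{20}-O(d\log d).\qquad∎$$

Thus replacing (T1)–(T5) by the inequalities (1) costs at most a constant factor in the exponent of the running time. That constant matters in practice, and I do not claim that the bare search is as fast as Øbro's program, which implements a modified version of SFP. By Section 3, an implementation may add any of (T1)–(T5) to (1) without changing the output.
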